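\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\tn}{\tilde{\mathfrak{n}}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Continuum contragredient Lie algebras\\ of finite growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
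Let $E$ be a commutative algebra. To any linear operator $K$ on $E$, viewed as a
Cartan matrix, Saveliev and Vershik have attached a $\Z$-graded Lie algebra. When
$E$ is the algebra of functions on a reduced affine variety, we determine all
non-degenerate $K$ for which this Lie algebra has finite growth. No locality or
symmetry is required of $K$. The answer consists of the finite and affine Dynkin
diagrams, the diagram $A_\infty$, and one family of second order differential
operators.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This introduction has three parts. We first recall Kac's Theorem and the problem of
extending it to Cartan operators. We then state the solution, and we end with an
outline of the argument. The ground field is $\C$.

\subsection{Kac's Theorem and Cartan operators:}

The following result of \cite{K1} singles out the affine algebras among the infinite
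dimensional Kac--Moody algebras.

\bigskip
{\bf Kac's Theorem.} {\it The Kac--Moody algebra of an indecomposable generalized
Cartan matrix $A$ has polynomial growth iff $A$ is of finite or affine type.}

\bigskip
Arbitrary complex matrices without zero rows, and superalgebras, have been treated by
Hoyt and Serganova \cite{HS}.

In 1989, Saveliev and Vershik \cite{SV1,SV2} replaced the finite set of simple roots
by the spectrum of a commutative unital algebra $E$, and the Cartan matrix by a linear
map $K:E\to E$, the {\it Cartan operator}. Take generators $e(\phi)$, $h(\phi)$,
$f(\phi)$ of degrees $1,0,-1$, depending linearly on $\phi\in E$, with the relations
\begin{equation}\label{rel}
\begin{aligned}
{}[h(\phi),h(\psi)]&=0, & [e(\phi),f(\psi)]&=h(K(\phi\psi)),\\
[h(\phi),e(\psi)]&=e(\phi\psi), & [h(\phi),f(\psi)]&=-f(\phi\psi).
\end{aligned}
\end{equation}
Factoring out the largest ideal which vanishes in degrees $1,0,-1$ gives the
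{\it continuum contragredient Lie algebra}
$\g(E,K)=\n^-\oplus h(E)\oplus\n$. (One often puts $K$ in the second line of
(\ref{rel}) instead of the first. This does not change $\n$.) We call $K$
{\it non-degenerate} if its kernel contains no non-zero ideal of $E$. For a matrix,
this means that there is no zero row.

Let $E$ be finitely generated, and filter it by the degree in a fixed set of
generators, the {\it coordinates}. Let $\gamma(n)$ be the dimension of the span of all
brackets of elements $e(\phi_1),\dots,e(\phi_l)$ with $l+\sum\deg\phi_i\le n$. We say
that $\g(E,K)$ has {\it finite growth} if $\gamma$ is bounded by a polynomial. This
does not depend on the coordinates, and it holds whenever $\g(E,K)$ has finite
Gelfand--Kirillov dimension.

The problem of finding the Cartan operators of polynomial growth goes back to
\cite{SV1,SV2}, see also \cite[\S 2.1]{V}. Those papers contain the basic examples.
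The operator $K=2$ gives a current algebra, $K=d^2/dt^2$ gives a Poisson algebra, and
$K=2-T-T^{-1}$, for an automorphism $T$ of $E$, gives a crossed product such as the
sine algebra of \cite{FFZ}. Further examples with $E=\C[t]$ are due to Vershik and
Shoikhet \cite{VS}. On the other hand $K=d/dt$, which governs the Ricci flow on
surfaces, is known to give infinite growth, see \cite{B}. To our knowledge, no
classification has been obtained for any infinite dimensional $E$, even among
differential operators on the line.

\subsection{The main result:}

From now on $E$ is the algebra of functions on a reduced affine variety $X$, which may
be singular or reducible, and $K$ is an arbitrary non-degenerate linear operator on
$E$. Since $E$ has countable dimension, $E$, its coordinates and $K$ are defined over
a countable algebraically closed field $\F\subset\C$, which we fix. A point of $X$ is
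{\it generic} if it lies in no nowhere dense subvariety defined over $\F$. A set
$\Gamma$ of generic points is called a {\it block} in the following two cases.

\begin{enumerate}
\item {\it Poisson blocks.} $\Gamma$ is one point, and on the irreducible component
$Y$ containing it we have
\[(K\phi)|_Y=(\delta+\beta)(\delta+2\beta)(b\,\phi|_Y)\qquad(\phi\in E),\]
where $\delta\ne0$ is a rational vector field and $\beta$, $b\neq0$ are rational
functions on $Y$.

\item {\it Dynkin blocks.} There are an indecomposable generalized Cartan matrix
$(a_{yx})_{y,x\in\Gamma}$, with finitely many non-zero entries in each column, and
scalars $b_y\ne0$ such that
\[(K\phi)(x)=\sum_{y\in\Gamma}a_{yx}\,b_y\,\phi(y)\qquad(\phi\in E,\ x\in\Gamma).\]
\end{enumerate}

A Dynkin block of type $A_\infty$ is a chain $(x_i)_{i\in\Z}$. It is called
{\it slow} if the monomials of degree $\le n$ in the coordinates of
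$x_{-n},\dots,x_n$ span an $\F$-subspace of $\C$ whose dimension is bounded by a
polynomial in $n$.

\bigskip
{\bf Theorem.} {\it The Lie algebra $\g(E,K)$ has finite growth iff every generic
point of $X$ belongs to a Poisson block, to a Dynkin block of finite or affine type,
or to a slow Dynkin block of type $A_\infty$.}

\bigskip
When $X$ is irreducible, it follows that
\[K=(\delta+\beta)(\delta+2\beta)\,b\qquad\text{or}\qquad K=(2-T)\,b,\]
where $T$ is a symmetric algebraic correspondence of degree at most two. On a curve,
slowness is automatic. For instance, a non-zero multiplier $K(z^j)=\kappa(j)z^j$ on
$\C[z,z^{-1}]$ gives finite growth iff $\kappa(j)$ is proportional to
\[1,\qquad 2-(-1)^j,\qquad 2-q^j-q^{-j}\qquad\text{or}\qquad(j+\beta)(j+2\beta).\]
These statements are proved in Section \ref{concl}. We do not treat non-reduced
algebras, nor algebras of smooth functions, for which growth has to be defined
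differently.

\subsection{Outline of the proof:}

The proof of necessity has three parts.

The first part, in Section \ref{locality}, shows that $(K\phi)(x)$ depends only on
finite jets of $\phi$ at finitely many points. The homogeneous components of $\n$ are
modules over symmetric functions, and finite growth bounds the dimensions of their
supports. As a result $K$ becomes a matrix $(K_{xy})$ of operators between completed
local rings, and $K_{yy}$ is a differential operator for generic $y$.

The second part, in Section \ref{zero}, treats the diagonal entries of order zero. We
use mutually orthogonal root vectors along a root string, an idea which comes from
\cite{K1}. Here the Cartan subalgebra does not act semisimply, so the number of
derivatives involved has to be controlled.

The third part, in Section \ref{positive}, treats the diagonal entries of order
$m>0$. Mathieu's classification \cite{M} excludes $m=1$ and otherwise leads to the
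equation $(m-2)(m+13)=0$. For $m=2$ a Witt algebra appears. Its Verma modules are too
large to occur, which determines the lower order terms and shows that the block has
only one point.

The three parts are assembled in Section \ref{proof}, where the converse is also
proved.

\section{Generalities}

\subsection{Lowering operators}

Let $K$ be a linear operator on any commutative unital algebra $R$, and let
$\tg=\tg(R,K)$ be the Lie algebra presented by (\ref{rel}). As for any local Lie
algebra \cite{K1}, we have $\tg=\tn^-\oplus h(R)\oplus\tn$, where
$\tn=\oplus_{n\ge1}\tn_n$ is the free Lie algebra on $e(R)$. Write $\n(R,K)=\tn/\fj$.
There is an involution exchanging $e(\phi)$ with $f(\phi)$ and $h(\phi)$ with
$-h(\phi)$.

The bracket with $f(\chi)$ is called a {\it lowering}. It sends a bracket of
$e(\phi_1),\dots,e(\phi_n)$, $n\geq 2$, to a sum of brackets, in each of which one
entry $\phi_i$ has been removed and another one has been multiplied by
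$\pm K(\phi_i\chi)$. For $u\in\tn_n$ define
$\lambda(u;\chi_1,\dots,\chi_{n-1})\in R$ by
\[[\dots[u,f(\chi_1)],\dots,f(\chi_{n-1})]=e(\lambda(u;\chi_1,\dots,\chi_{n-1})).\]
Then $u\in\fj$ iff $\lambda(u;\cdot)=0$. For example,
\begin{equation}\label{two}
\lambda([e(\phi),e(\psi)];\chi)=\psi K(\phi\chi)-\phi K(\psi\chi).
\end{equation}
We identify $\eta\in R$ with the multiplication by $\eta$, so that $K\circ\eta$ is an
operator. The next lemma is immediate from the description of $\fj$.

\begin{lemma}\label{quot}
(i) For $\eta\in R$, the algebra $\n(R,K\circ\eta)$ is a quotient of $\n(R,K)$. The
two are equal if $\eta$ is invertible.

(ii) If $I$ is an ideal with $K(I)\subset I$, then $\n(R/I,K)$ is a quotient of
$\n(R,K)$.
\end{lemma}

For $\Phi=\phi_1\otimes\dots\otimes\phi_n$, let $[\Phi]$ be the left-normed bracket of
the $e(\phi_i)$, and extend this notation linearly to $R^{\otimes n}$. We view $\Phi$
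as a function of $n$ variables $x_1,\dots,x_n$. Then $\ad h(\psi)$ multiplies $\Phi$
by $\sum_i\psi(x_i)$. These sums generate the algebra $\Sigma_n$ of symmetric tensors
in $R^{\otimes n}$. Hence $\n_n$ is a $\Sigma_n$-module, with $g[\Phi]=[g\Phi]$.

\subsection{The Poisson algebra and the Witt algebra}\label{poisson}

Let $R$ be $\C[t,s]$ or $\C[[t,s]]$, where $s=(s_1,\dots,s_l)$ and $l\geq 0$, and
write $\phi'=\partial_t\phi$. Endow $R[z,z^{-1}]$ with the Poisson bracket
\[[\phi z^i,\psi z^j]=(j\phi'\psi-i\phi\psi')z^{i+j}.\]
Modulo the centre, the elements $e(\phi)=\phi z$, $f(\phi)=-\phi z^{-1}$ and
$h(\phi')=\phi$ satisfy (\ref{rel}) with $K=\partial_t^2$. The $e(\phi)$ generate
$\oplus_{n\ge1}Rz^n$, and $[vz^n,f(\chi)]=(nv\chi'+v'\chi)z^{n-1}$. Therefore
$\n_n(R,\partial_t^2)=Rz^n$, and
\begin{equation}\label{top}
\text{the coefficient of $\chi_1'\cdots\chi_{n-1}'$ in
$\lambda(vz^n;\chi_1,\dots,\chi_{n-1})$ is $n!\,v$.}
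\end{equation}
The elements $L_n=tz^n$ satisfy $[L_i,L_j]=(j-i)L_{i+j}$, so they span the Witt
algebra $\W$. For $n>0$, we have $L_n=[\Phi]$ with $\Phi\in\C[t]^{\otimes n}$
homogeneous of degree $n$. The same holds for $L_{-n}$, with $f$ in place of $e$.

\begin{lemma}\label{verma}
Let $v\ne0$ be a vector of a $\W$-module such that $L_0v=\mu v$, $\mu\ne0$, and
$L_jv=0$ for $j\le-2$. For some $l\ge2$, the vectors $L_{ln_1}\cdots L_{ln_r}v$, where
$n_1\ge\dots\ge n_r$ runs over all partitions, are linearly independent.
\end{lemma}

\begin{proof}
The elements $L_{lj}/l$ span a copy of $\W$, under which $v$ generates a quotient of
the Verma module of central charge $0$ and lowest weight $\mu/l$. By the Kac
determinant formula \cite[Lecture 8]{KR}, this Verma module is irreducible unless
$24\mu/l=(3a-2b)^2-1$ for some positive integers $a,b$. It is enough to choose $l$
with $|24\mu/l|<1$.
\end{proof}

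Recall that the number $p(N)$ of partitions of $N$ is not bounded by a polynomial. We
will also use the main result of \cite{M}.

\bigskip
{\bf Mathieu's Theorem.} {\it Let $\fs=\oplus_{n\in\Z}\fs_n$ be a simple graded Lie
algebra such that $\dim\fs_n$ is bounded by a polynomial. Then $\fs$ is finite
dimensional, or a (twisted) loop algebra, or an algebra of Cartan type, or $\W$.}

\bigskip
In the Cartan type case the grading is bounded on one side. In the last case it is a
multiple of the usual grading.

\section{Locality of the Cartan operator}\label{locality}

Until the end of Section \ref{necessity} we assume that $\gamma(n)=O(n^d)$ for some
integer $d$.

\subsection{Supports}

For a linear form $\alpha$ on $E$, let $I(\alpha)$ be the largest ideal in its kernel
and let $\Supp\alpha\subset X$ be the zero set of $I(\alpha)$. Set
$\alpha_x(\phi)=(K\phi)(x)$. For a point $\mathbf x=x_1+\dots+x_n$ of the $n$-th
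symmetric power of $X$, set $\alpha_{\mathbf x}=\sum\alpha_{x_i}$. Let $\Theta_n$ be
the support of the finitely generated $\Sigma_n$-module $\n_n$. It is a closed subset
of the symmetric power, and $\Theta_1=X$.

\begin{lemma}\label{support}
(i) We have $\dim\Theta_n\le d$.

(ii) If $\mathbf x\in\Theta_n$, and if $y\in\Supp\alpha_{\mathbf x}$ does not occur in
$\mathbf x$, then $\mathbf x+y\in\Theta_{n+1}$.
\end{lemma}

\begin{proof}
Let $r=\dim\Theta_n$. There are $u\in\n_n$ and $g_1,\dots,g_r\in\Sigma_n$
algebraically independent modulo the annihilator of $u$. The elements
$g_1^{i_1}\cdots g_r^{i_r}u$ with all $i_j<N$ show that $\gamma(CN)\ge N^r$ for some
constant $C$. This gives (i).

Let $g\in\Sigma_{n+1}$ annihilate $\n_{n+1}$, and write $g=\sum a_i\otimes g_i$ with
$a_i\in E$, $g_i\in\Sigma_n$. For $u\in\n_n$ we have $\sum[e(a_i),g_iu]=0$, and a
lowering gives
\begin{equation}\label{low}
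\sum_i[h(K(a_i\chi)),g_iu]+\sum_i[e(a_i),[g_iu,f(\chi)]]=0.
\end{equation}
For $a\in E$, define $p_l\in\Sigma_n$ by $\prod_j(T-a(x_j))=\sum_lp_lT^l$. The element
$[[\Phi],f(\chi)]$ is a sum over $j$ of linear functions of $\chi(x_j)\Phi$. Hence
$\sum_l[p_lv,f(a^l\chi)]=0$ for every $v\in\n_n$.

Replace $(u,\chi)$ by $(p_lu,a^l\chi)$ in (\ref{low}) and sum over $l$. The second
term disappears, so $\n_n$ is annihilated by
$\sum_{i,l,j}g_ip_l\,K(a_ia^l\chi)(x_j)$. Evaluating at $\mathbf x$, we get
$\alpha_{\mathbf x}(G\chi)=0$ for all $\chi$, where
\[G=g(\,\cdot\,,\mathbf x)\prod_j(a-a(x_j))\in E.\]
Thus $G(y)=0$. If $a$ is chosen to separate $y$ from the points of $\mathbf x$, this
means that $g(\mathbf x+y)=0$.
\end{proof}

\begin{lemma}\label{finite}
For every $x\in X$, the ideal $I(\alpha_x)$ has finite codimension.
\end{lemma}

\begin{proof}
Otherwise $\Supp\alpha_x$ contains an irreducible curve $C$. The forms whose support
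does not contain $C$ make up a subspace $N$ of $E^*$. Choose a total order on the
torsion-free abelian group $E^*/N$. There is an infinite subset $C'\subset C$ such
that the classes of the $\alpha_y$, $y\in C'$, are all zero, all positive or all
negative. Set $x_0=x$ in the first case, and take $x_0\in C'$ in the other two.

For any distinct $y_1,\dots,y_r\in C'\setminus\{x_0\}$, none of the forms
$\alpha_{x_0+y_1+\dots+y_j}$, $0\leq j\leq r$, lies in $N$. By Lemma
\ref{support}(ii) and induction, $x_0+y_1+\dots+y_r\in\Theta_{r+1}$. So
$\dim\Theta_{r+1}\ge r$ for all $r$, against Lemma \ref{support}(i).
\end{proof}

\subsection{The matrix of $K$}

Let $M\subset\End(E)$ be the span of the operators $a\circ K\circ a'$, with
$a,a'\in E$. It is a quotient of the algebra $E\otimes E$, so it defines a closed set
$Z\subset X\times X$. All this is defined over $\F$. Set $Z(x)=\{y\mid(x,y)\in Z\}$,
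and let $\hO_x$ be the completed local ring at $x$.

\begin{lemma}\label{matrix}
(i) By the first projection, each irreducible component of $Z$ is finite onto a
component of $X$. We have $\Supp\alpha_x\subset Z(x)$, with equality if $x$ is
generic.

(ii) There are continuous maps $K_{xy}:\hO_y\to\hO_x$, zero unless $y\in Z(x)$, such
that $K\phi=\sum_yK_{xy}\phi$ in $\hO_x$ for all $\phi\in E$.

(iii) Each generic point $y$ lies in $\Supp\alpha_x$ for some generic $x$.

(iv) If $y$ is generic on the component $Y$, then $K_{yy}$ is a differential operator
with coefficients in $\F(Y)$.
\end{lemma}

\begin{proof}
Let $(\phi_i)$ be a basis of $E$ defined over $\F$. As a left $E$-module, $M$ is the
span of the rows of the matrix $(K(\phi_i\phi_j))$. Let $x$ be generic on a component
$Y$. The rank of this matrix over $\C(Y)$ is the rank of its value at $x$, namely
$\dim E/I(\alpha_x)$, and this is finite. So there is a finite set of columns with the
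following property: an element of $M$ which vanishes in these columns vanishes on each
component of $X$. Since $E$ is reduced, the left module $M$ embeds in some $E^N$.

Hence $M$ is finitely generated and its associated primes are minimal primes of $E$.
This gives the first assertion of (i). The fibre of $M$ at $x$ is a quotient of $E$
with zero set $Z(x)$, and it maps onto $E/I(\alpha_x)$. For generic $x$ the two spaces
have the same dimension, which proves (i).

Let $\m_x$ be the ideal of $x$. The space $M/\m_x^jM$ is finite dimensional, so $K$
maps a power of the ideal of $Z(x)$ into $\m_x^j$. This is (ii).

Since $K$ is non-degenerate, the homomorphism $E\to M$, $a\mapsto K\circ a$, is
injective. Hence each component $Y$ of $X$ is dominated, through the second
projection, by a component $Z'$ of $Z$. A generic $y\in Y$ is an $\F$-embedding
$\F(Y)\to\C$. Any extension of it to $\F(Z')$ is a point $(x,y)\in Z$ with $x$
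generic. This proves (iii).

Finally, extending the scalars of the $\F$-form of $M$ to $\F(Y)$ gives a finite
dimensional algebra, which is a product of local algebras. Let $D$ be the component of
$K$ in the factor supported on the diagonal, with $D=0$ if there is no such factor. It
is killed by a power of the ideal of the diagonal, so it is a differential operator.
Moreover $K-D$ is killed by a function which is regular and equal to $1$ at $(y,y)$.
Therefore $K_{yy}=D$.
\end{proof}

\section{Local pairs}

A {\it local pair} $(R,K)$ consists of a finite product $R=\prod_{p\in S}R_p$ of
complete noetherian local algebras with residue field $\C$, and of a continuous
operator $K=(K_{pq})$ on $R$. Let $\m=\prod\m_p$ be the radical of $R$, let $1_p$ be
the unit of $R_p$, and set $\alpha_p(\phi)=(K\phi)(p)$. The elements $h(1_p)$ define a
grading $\g(R,K)=\oplus\g_\mu$, where $\mu$ runs over the free abelian group on $S$.
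We have $\g_\mu=0$ if $\mu$ has coefficients of both signs. A lowering by $f(\chi)$,
$\chi\in R_p$, is called a lowering {\it at $p$}.

A linear form on $\n_n$ has {\it depth $\le w$} if it vanishes on all brackets which
have an entry in $\m^w$. The pair is {\it tame} if the space of these forms has
dimension $O((nw)^d)$. The two operations of Lemma \ref{quot} preserve tameness.

\begin{lemma}\label{tame}
For a finite set $S\subset X$, let $R=\prod_{p\in S}\hO_p$ and
$K_S=(K_{pq})_{p,q\in S}$. The map $E\to R$ induces a homomorphism
$\n(E,K)\to\n(R,K_S)$, and the pair $(R,K_S)$ is tame.
\end{lemma}

\begin{proof}
The algebra $E$ is dense in $\widehat E=\prod_{x\in X}\hO_x$, and $K$ extends
continuously to $\widehat E$. Hence for $u\in\fj$ we have
$\lambda(u;\chi_1,\dots,\chi_{n-1})=0$ for all $\chi_i\in\widehat E$. In this
expression, each argument of $K$ has some $\chi_i$ as a factor. So, if all $\chi_i$
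lie in the ideal $R$ of $\widehat E$, its projection to $R$ is the corresponding
expression for $K_S$. This gives the homomorphism.

For some constant $C$, the elements of $E$ of degree $\le Cw$ span $R/\m^w$. Thus the
forms of depth $\le w$ on $\n_n$ span a space of dimension at most $\gamma(n+Cnw)$.
\end{proof}

\begin{lemma}\label{depth}
Let $(R,K)$ be a local pair, and let $\Lambda$ be a form of depth $\le w$. Choose
$w'\ge w$ such that $K(\m^{w'})\subset\m^w$.

(i) The composite of $\Lambda$ with a lowering has depth $\le w'$.

(ii) If $K_{yy}$ is a differential operator of order $\le m$, the composite of
$\Lambda$ with $N$ lowerings at $y$ has depth $\le w'+mN$.

(iii) The operator $\ad h(\psi)$ preserves the finite dimensional space of forms of
depth $\le w$ on $\g_\mu\subset\n$. Its only eigenvalue there is
$\psi(\mu):=\sum\mu_p\psi(p)$.
\end{lemma}

\begin{proof}
Under a lowering, an entry $\phi$ either stays in place, possibly multiplied by a
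function, or it is removed and another entry is multiplied by $\pm K(\phi\chi)$. This
gives (i). It also shows, by induction on $N$, that the composite in (ii) vanishes as
soon as an entry lies in $\m_y^{w'+mN}$, or in $\m_p^w$ for some $p\ne y$. Assertion
(iii) holds because $h(\m)$ acts nilpotently on these forms.
\end{proof}

\section{Diagonal entries of order zero}\label{zero}

In this section $(R,K)$ is a tame local pair, $x\ne y$ are points of $S$, and $K_{yy}$
is a scalar $c\in\{0,2\}$. By (\ref{two}), the subalgebra $e(R_y)$ is abelian. Hence
$\g_{jy}=0$ for $|j|\ge2$.

\subsection{Orthogonal root vectors}

\begin{lemma}\label{orth}
It is impossible to find, for all large $k$, elements $P_k\in\g_{x+ky}$ and
$Q_k\in\g_{-x-ky}$ such that $[P_k,Q_k]=h(\psi_k)$ with $\psi_k\notin\m$.
\end{lemma}

\begin{proof}
Suppose that such elements exist. Set $r=d+2$ and let $n$ be large.

{\it First step:} There are a constant $\epsilon>0$ and a set $I$ of at least
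$\epsilon n$ even integers $k\le n$ such that one of the following holds:

(a) $(\psi_k(x),\psi_k(y))\ne(0,0)$ for all $k\in I$;

(b) $\psi_k(x)=\psi_k(y)=0$ and $\psi_k(p)\ne0$ for all $k\in I$, with the same
$p\in S$.

\noindent For a non-empty set $A=\{k_1<\dots<k_j\}\subset I$, let $U_A$ be the span of
the Lie monomials with one factor in each $\g_{x+k_iy}$ and, in case (b), one more
factor in $\g_p$. Let $\mu_A$ be its degree. The space $U_A$ is stable under $h(R)$.
For $k\ne l$ in $I$ we have $[\g_{x+ky},Q_l]=0$, and in case (b) also $[\g_p,Q_l]=0$.
Therefore
\begin{equation}\label{UA}
[U_A,Q_l]=0\ \text{ if }l\notin A,\qquad
[U_A,Q_l]\subset U_{A\setminus\{l\}}\ \text{ if }l\in A,\ |A|\ge2.
\end{equation}
Call $A$ {\it good} if $\psi_{k_i}(\mu_{\{k_1,\dots,k_{i-1}\}})\ne0$ for
$2\le i\le j$. In case (b) all sets are good. In case (a) the condition reads
\[(i-1)\psi_{k_i}(x)+(k_1+\dots+k_{i-1})\psi_{k_i}(y)\ne0,\]
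and for given $k_2,\dots,k_j$ it excludes at most one value of $k_1$ for each $i$. So
there are at least $\epsilon'n^r$ good sets with $r$ elements, for a constant
$\epsilon'>0$.

{\it Second step:} For each good $A$ we define $u_A\in U_A$ and a form $\Lambda_A$ of
finite depth on $\g_{\mu_A}$, extended by zero to the other degrees. Let $A=\{k\}$. In
case (a), set $u_A=P_k$ and let $\Lambda_A(u)$ be the value of $[u,Q_k]\in h(R)$ at a
point where $\psi_k\ne0$. In case (b), set $u_A=[P_k,e(1_p)]$ and let $\Lambda_A(u)$
be the value of $[u,Q_k]\in e(R_p)$ at $p$. In both cases $\Lambda_A(u_A)\ne0$.

Let now $|A|\ge2$, let $k=\max A$ and $A'=A\setminus\{k\}$. By Lemma \ref{depth}(iii),
there is a form $\Lambda'$, the composite of $\Lambda_{A'}$ with a polynomial in
$\ad h(\psi_k)$, such that $\Lambda'\circ\ad h(\psi_k)=\Lambda_{A'}$. Set
\[u_A=[P_k,u_{A'}],\qquad\Lambda_A(u)=\Lambda'([u,Q_k]).\]
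As $[u_A,Q_k]=[h(\psi_k),u_{A'}]$, we get $\Lambda_A(u_A)=\Lambda_{A'}(u_{A'})\ne0$.
By (\ref{UA}) and induction, $\Lambda_A(U_B)=0$ if $|B|=|A|$ and $B\ne A$. So the
forms $\Lambda_A$ with $|A|=r$ are linearly independent.

{\it Third step:} The operator $\ad Q_k$ is a sum of products of the following shape:
some lowerings at $y$, one lowering at $x$, some lowerings at $y$. By Lemma
\ref{depth} with $m=0$, the depth of $\Lambda_A$ is bounded in terms of $r$ and $K$
only. Moreover $\Lambda_A$ is a form on some $\n_N$ with $N\le r(n+1)+1$. By tameness
there are $O(n^{d+1})$ independent such forms. This contradicts $r=d+2$.
\end{proof}

\subsection{Integrality}

\begin{lemma}\label{integer}
Assume that $K(R_x)\not\subset\m$.

(i) If $c=0$, then $\alpha_x(R_y)=0$.

(ii) If $c=2$ and $\alpha_y(R_x)\ne0$, then $\alpha_x(1_y)$ is a negative integer.
\end{lemma}

\begin{proof}
Let $\zeta\in R_y$ be arbitrary if $c=0$, and let $\zeta=1_y$ if $c=2$. Set
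$\mathbf e=\ad e(\zeta)$, $\mathbf f=\ad f(1_y)$ and $\theta=K_{xy}\zeta\in R_x$, so
that $\theta(x)=\alpha_x(\zeta)$. For $\chi\in R_x$ consider
\[P_k=\mathbf e^k e(1_x),\qquad Q_k=\mathbf f^k f(\chi).\]
Since $[[\mathbf e,\mathbf f],\mathbf e]=c\,\mathbf e$, we have
$\mathbf f\mathbf e^j e(\phi)=-j\,\mathbf e^{j-1}e((\theta+c(j-1)/2)\phi)$ for
$\phi\in R_x$. Hence $\mathbf f^{k-1}P_k=[e(\zeta),e(\rho_k)]$ and
$\mathbf f^kP_k=-e(\theta\rho_k)$, where
\[\rho_k=(-1)^{k-1}k!\prod_{j=1}^{k-1}(\theta+cj/2).\]
In the formula
$[P_k,Q_k]=\sum_j(-1)^j\binom kj\mathbf f^{k-j}[\mathbf f^jP_k,f(\chi)]$, the inner
bracket has degree $(k-j)y$. So only $j=k$ and $j=k-1$ contribute, and we find
$[P_k,Q_k]=h(\psi_k)$ with
\[(-1)^{k+1}\psi_k=K(\theta\eta)+k\,K(\zeta\cdot K_{yx}\eta),\qquad\eta=\rho_k\chi.\]
Assume that all $\rho_k$ are invertible. Letting $\chi$ depend on $k$, we can take for
$\eta$ any fixed element of $R_x$. By Lemma \ref{orth}, both $K(\theta\eta)$ and
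$K(\zeta\cdot K_{yx}\eta)$ then lie in $\m$.

If $c=0$ and $\alpha_x(\zeta)\ne0$, then $\theta$ and all $\rho_k$ are invertible, and
we get $K(R_x)\subset\m$. This proves (i). If $c=2$ and $\alpha_x(1_y)$ is not a
negative integer, then all $\rho_k$ are invertible. The value of $K(K_{yx}\eta)$ at
$y$ is $2\alpha_y(\eta)$, so $\alpha_y(R_x)=0$. This proves (ii).
\end{proof}

\section{Diagonal entries of positive order}\label{positive}

\subsection{The order is two}

In this subsection and the next one, $R$ is a ring of formal power series, $K$ is a
differential operator of order $m\ge1$ whose principal symbol does not vanish at the
origin, and $(R,K)$ is tame.

Choose coordinates $(t,s)$ such that the coefficient of $\partial_t^m$ is $1$ at the
origin. Give $t$ the weight $2$ and each $s_i$ the weight $1$. The part of lowest
weight of $K$ is the operator $K^0=\partial_t^m$ on $R^0=\C[t,s]$. Filter $\tn$ by the
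total weight of the entries. The associated graded algebra is the free Lie algebra
$\tn^0$ on $e(R^0)$, and the brackets with the generators induce those of
$\tg(R^0,K^0)$. So $\gr\fj$ is an ideal of $\tg(R^0,K^0)$ concentrated in degrees
$\geq 2$. It is therefore contained in the kernel $\fj^0$ of $\tn^0\to\n(R^0,K^0)$.

Set $\fq=\tn^0/\gr\fj$, and let $\fq_{n,w}$ be its component of degree $n$ and weight
$w$. A form on $\n_n$ which vanishes in weights $>w$ has depth $\le w+1$. Hence
\begin{equation}\label{q}
\dim\fq_{n,w}=O(n^d(w+1)^d).
\end{equation}

\begin{lemma}\label{order}
We have $m=2$.
\end{lemma}

\begin{proof}
Consider the operator $K'=\frac1{m!}\partial_t^m\circ t^m$ on $\C[t,t^{-1}]$. We have
\[K'(t^j)=\kappa(j)t^j,\qquad\kappa(j)=(j+1)\cdots(j+m)/m!.\]
Write $e_j,h_j,f_j$ for $e(t^j),h(t^j),f(t^j)$. The algebra $\g(\C[t,t^{-1}],K')$ has
a second grading, by the degree in $t$. Let $\fl=\oplus_{n\in\Z}\fl_n$ be its
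component of degree zero in $t$. Then $\fl_0=\C h_0$, and $\ad h_0$ acts on $\fl_n$ as
$n$.

{\it First step: $\fl$ has polynomial growth.} By Lemma \ref{quot}(i), $K'$ and
$\partial_t^m$ define the same algebra $\n$. Let $n>0$. The unit $(t_1\cdots t_n)^m$
of $\Sigma_n$ identifies $\fl_n$ with the span of the $[\Phi]$, where $\Phi$ is a
homogeneous Laurent polynomial of degree $mn$. Now $\lambda([\Phi];\cdot)$ involves
only the derivatives of $\Phi$ of order $\le m(n-1)$ along the diagonal. By Taylor's
formula, we may thus assume that $\Phi$ is a combination of the polynomials
$t_1^{mn-|a|}\prod_{i>1}(t_i-t_1)^{a_i}$, $|a|\le m(n-1)$. Moreover a polydifferential
operator which vanishes on polynomials is zero. Hence $\dim\fl_n\le\dim\fq_{n,2mn}$,
and (\ref{q}) applies. The involution gives the same bound for $\fl_{-n}$.

{\it Second step: $\fl$ maps to $\W$.} All ideals of $\fl$ are graded, and an ideal is
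proper iff it vanishes in degree $0$. So $\fl$ has a unique simple quotient $\fs$. The
involution acts on it, hence $\dim\fs_n=\dim\fs_{-n}$. We apply Mathieu's Theorem.
Loop algebras are not simple as abstract algebras, and the symmetry excludes the
Cartan types. If $\fs$ is finite dimensional, it is $\mathfrak{sl}(2)$ because
$\dim\fs_0=1$. Since $[e_0,f_0]=h_0$, we obtain in all cases a graded homomorphism
$\fl\to\W$ with
\[h_0\mapsto L_0,\qquad e_0\mapsto L_1,\qquad f_0\mapsto-L_{-1}/2.\]

{\it Third step:} Set $U=[e_1,e_{-1}]\in\fl_2$ and $V=[f_1,f_{-1}]\in\fl_{-2}$. We
have $[U,f_i]=(\kappa(i+1)-\kappa(i-1))e_i$, and similarly for $V$. Since
$\kappa(0)=1$, $\kappa(1)=m+1$ and $\kappa(-1)=0$, we get
\[[U,f_0]=(m+1)e_0,\qquad[e_0,V]=-(m+1)f_0,\]
\[[U,V]=(\kappa(2)+\kappa(-2)-2)h_0.\]
The first two relations force $U\mapsto\frac23(m+1)L_2$ and
$V\mapsto-\frac16(m+1)L_{-2}$. The third one then gives
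\[\kappa(2)+\kappa(-2)-2=\tfrac49(m+1)^2.\]
For $m=1$ the left side is $0$, which is impossible. For $m\ge2$ it is
$(m+1)(m+2)/2-2$, and the equation becomes $(m-2)(m+13)=0$.
\end{proof}

\subsection{The lower order terms}

\begin{lemma}\label{flat}
If $u\in\tn_n$ is not in $\fj$, then the coefficient of $\chi_1'\cdots\chi_{n-1}'$ in
the polydifferential operator $\lambda(u;\chi_1,\dots,\chi_{n-1})$ is not zero.
\end{lemma}

\begin{proof}
We first show that $\fr=\fj^0/\gr\fj$ is zero. The space $\fr/[\fr,\fr]$ is a module
over $\g(R^0,\partial_t^2)$, hence over the Witt algebra of Section \ref{poisson}.
Suppose that $\fr\ne0$, and let $v\ne0$ be an element of minimal degree $n_0\ge2$,
homogeneous of weight $w_0$. Its class in $\fr/[\fr,\fr]$ satisfies the hypotheses of
Lemma \ref{verma}, with $\mu=n_0$. Since $L_j$ has weight $2j$ for $j>0$, we get
$\dim\fq_{n_0+lN,\,w_0+2lN}\ge p(N)$ for all $N$. This contradicts (\ref{q}).

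So $\gr\fj=\fj^0$. If $u$ were congruent modulo $\fj$ to elements of arbitrarily large
weight, $\lambda(u;\cdot)$ would be zero. Hence, after changing $u$ modulo $\fj$, we
may assume that its initial form $u^0$ is not in $\fj^0$. The part of lowest weight of
$\lambda(u;\cdot)$ is then $\lambda(u^0;\cdot)$, computed with $K^0$. We conclude by
(\ref{top}).
\end{proof}

\begin{lemma}\label{square}
In suitable coordinates, $K=\partial_t^2\circ b$ for some unit $b$ of $R$.
\end{lemma}

\begin{proof}
Lemma \ref{flat} is valid in any coordinates for which the coefficient of
$\partial_t^2$ is $1$ at the origin. We apply it three times.

{\it First step:} Let $a$ be the principal symbol of $K$, viewed as a symmetric
bilinear form on one-forms. For $u=\sum[e(\phi_i),e(\psi_i)]$, formula (\ref{two})
shows that $\lambda(u;\chi)$ is the sum of $2a(\varpi,d\chi)$ and of a multiple of
$\chi$, where $\varpi=\sum(\psi_id\phi_i-\phi_id\psi_i)$. Any one-form is of this
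shape. By Lemma \ref{flat}, $a(\varpi,dt)=0$ implies $a(\varpi,\cdot)=0$. Since
$a(dt,dt)$ is a unit, $a$ is the square of the vector field
$a(dt,\cdot)/\sqrt{a(dt,dt)}$. We change coordinates so that this field is
$\partial_t$.

{\it Second step:} For $u=[e(s_i),e(1)]$, the operator $\lambda(u;\cdot)$ is now the
multiplication by the coefficient of $\partial_{s_i}$ in $K$. By Lemma \ref{flat} it
is zero. Hence $K=\partial_t^2+a_1\partial_t+a_0$. Let $v$ be a unit with
$3v'+2a_1v=0$. Then $K\circ v-(\sqrt v\,\partial_t)^2$ is a function. By Lemma
\ref{quot}(i) and another change of coordinates, we may assume that
$K=\partial_t^2+q$ with $q\in R$.

{\it Third step:} Let $u=[e(t),e(1)]$, so that $[u,f(\chi)]=e(2\chi')$. We have
\[[[e(1),u],f(\chi_1)]=[h(\chi_1''),u]+[e(1),e(2\chi_1')]+[h(q\chi_1),u].\]
By (\ref{two}), a lowering in degree two does not involve $q$. So the first two terms
cancel in $\n_2$, since this is the case for $q=0$, where $[e(1),u]=[z,z^2]=0$. The
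last term gives
\[\lambda([e(1),u];\chi_1,\chi_2)=4q\chi_1\chi_2'+2(q\chi_1)'\chi_2.\]
There is no term in $\chi_1'\chi_2'$, so $q=0$ by Lemma \ref{flat}.
\end{proof}

\subsection{A point of order two is isolated}

\begin{lemma}\label{isolated}
Let $(R,K)$ be a tame local pair with $S=\{x,y\}$, $R_y=\C[[t,s]]$ and
$K_{yy}=\partial_t^2$. Then $\alpha_y(R_x)=0$.
\end{lemma}

\begin{proof}
Since $f(R_x)$ commutes with $e(R_y)$, the subalgebra generated by $e(R_y)$ is
$\n(R_y,\partial_t^2)$, and similarly for $f(R_y)$. So the elements $L_n$, $n\ne0$, of
Section \ref{poisson} belong to $\g(R,K)$. For $i+j\ne0$, the computation of
$[L_i,L_j]$ involves only $K_{yy}$. By homogeneity, $[L_n,L_{-n}]$ is a multiple of
$L_0:=h(K(t^2/2))$, and the factor can be read on the component at $y$. Hence the
$L_n$ span a copy of $\W$ in $\g(R,K)$.

This algebra acts on $\oplus_{n\ge0}\g_{x+ny}$, and therefore on $\oplus_{n\geq 0}N_n$,
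where $N_n$ is the space of forms of finite depth on $\g_{x+ny}$. By Lemma
\ref{depth}(iii), $L_0$ acts locally finitely on $N_n$, with the single eigenvalue
$-n-\alpha_x(t^2/2)$. Clearly $N_0\ne0$. Suppose that $\alpha_y(R_x)\ne0$. As
$[[e(1_y),e(\psi)],f(1_x)]=-e(K_{yx}\psi)$ for $\psi\in R_x$, we also have $N_1\ne0$.

So $N_0$ or $N_1$ contains an eigenvector $\Lambda$ of $L_0$ with a non-zero
eigenvalue, and $L_j\Lambda=0$ for $j\ge2$. We apply Lemma \ref{verma}, twisted by the
automorphism $L_j\mapsto-L_{-j}$. The partitions of $N$ give $p(N)$ independent forms
$L_{-ln_1}\cdots L_{-ln_r}\Lambda$ on $\n_{lN+1}$ or on $\n_{lN+2}$. By Lemma
\ref{depth}(ii), they have depth $O(N)$. This contradicts tameness.
\end{proof}

\section{Proof of the Theorem}\label{proof}

\subsection{Necessity}\label{necessity}

We use the tame pairs of Lemma \ref{tame}. Note that $y\in\Supp\alpha_x$ iff
$\alpha_x(\hO_y)\ne0$. A generic point $y$ is smooth, and a non-zero rational function
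defined over $\F$ is a unit at $y$. So, by Lemma \ref{matrix}(iv), either $K_{yy}=0$
or its principal symbol does not vanish at $y$. In the second case, the order of
$K_{yy}$ is called the order of $y$.

{\it Step 1: we have $K_{yy}\ne0$ for generic $y$.} Suppose not. By Lemma
\ref{matrix}(iii), there are generic points $x,p$ with $y\in\Supp\alpha_x$ and
$x\in\Supp\alpha_p$. Then $x\ne y$, and Lemma \ref{integer}(i) fails for
$S=\{x,y,p\}$.

{\it Step 2: a generic point $y$ of positive order is a Poisson block.} By Lemma
\ref{square}, we have $K_{yy}=\partial_t^2\circ b'$ with $b'$ a unit of $\hO_y$. By
Lemmas \ref{quot}(i) and \ref{isolated}, $\Supp\alpha_y=\{y\}$. Let $Y$ be the
component of $y$, and let $D$ be the rational differential operator equal to $K_{yy}$.
For $\phi$ defined over $\F$, the functions $K\phi$ and $D\phi$ agree at $y$, hence on
$Y$.

The symbol of $D$ has rank one, so it equals $b\,\delta\otimes\delta$ for some $b$ and
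$\delta$ rational over $\F$. In $\hO_y$ we have $\delta=v\partial_t$ and $b'=v^2b$ for
a unit $v$. With $\beta=\delta(v)/v$, we get
\begin{equation}\label{gauge}
\partial_t^2\circ v^2=(v^{-1}\delta\circ v)(v^{-2}\delta\circ v^2)
=(\delta+\beta)(\delta+2\beta).
\end{equation}
Finally $\beta$ is rational, because the symbol of $D\circ b^{-1}-\delta^2$ is
$3\beta\delta$.

{\it Step 3: the neighbours of a point of order zero.} Let $y$ be generic with
$K_{yy}=2b$, where $b$ is a unit, and let $x\in\Supp\alpha_y$, $x\ne y$. By Lemmas
\ref{quot}(i) and \ref{integer}(ii),
\begin{equation}\label{neg}
\alpha_x(b^{-1}1_y)\ \text{ is a negative integer.}
\end{equation}
In particular $y\in\Supp\alpha_x$. We claim that $x$ is generic.

Let $\tau(x)$ be the transcendence degree of $\F(x)$ over $\F$. By Lemma
\ref{matrix}(i), $(x,y)\in Z$ implies $\tau(y)\le\tau(x)$. By Step 2 and the symmetry
just proved, $\tau$ is therefore constant on $\Supp\alpha_p$ for every generic $p$,
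with value $\tau(p)$. Take a component of $Z$ containing $(x,y)$, and a point
$(x',y')$ which is generic on it. Then $x'$ is generic on a component of $X$
containing $x$, and $y'\in\Supp\alpha_{x'}$. The generic point $y$ is a specialization
of $y'$, so $\tau(y')=\tau(y)$. Thus $\tau(x')=\tau(y')=\tau(y)=\tau(x)$, which proves
the claim. By Step 2, $x$ has order zero.

{\it Step 4: with $x,y$ as in Step 3, we have $\alpha_x(\m_y)=0$.} Suppose not, and
take $S=\{x,y\}$. By continuity there is $\eta_y\in\m_y$ with $\alpha_x(\eta_y)\ne0$
and $\alpha_x(\eta_y\m_y)=0$. Likewise there is $\eta_x\in\hO_x$ with
$K_S(\eta_x)\notin\m$ and $K_S(\eta_x\m_x)\subset\m$. The operator
$K_S\circ(\eta_x+\eta_y)$ preserves $\m$, so it defines a tame pair on $R/\m=\C^2$.
Its diagonal entry at $y$ is zero, and Lemma \ref{integer}(i) gives a contradiction.

Set $b_y=b(y)$ and $a_{yx}=\alpha_x(1_y)/b_y$. By (\ref{neg}), the generic points of
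order zero are now partitioned into Dynkin blocks.

{\it Step 5: the type of a Dynkin block $\Gamma$.} Let $S\subset\Gamma$ be a finite
connected subdiagram, with matrix $A_S$. Then $K_S(\m)\subset\m$, and $\n(R/\m,K_S)$
is the positive part $\n(A_S)$ of the Kac--Moody algebra. By tameness it has
polynomial growth, so $A_S$ is of finite or affine type by Kac's Theorem. If $\Gamma$
is infinite, all the $A_S$ are thus of finite type. Then $\Gamma$ is of type
$A_\infty$, $A_{+\infty}$, $B_\infty$, $C_\infty$ or $D_\infty$
\cite[Exercise 4.14]{K2}.

Two generic points of the same component of $X$ are conjugate under
$\mathrm{Aut}(\C/\F)$, and this group preserves the integers $a_{yx}$. Hence the
automorphism group of the diagram $\Gamma$ has no more orbits than $X$ has components.
Among the five infinite diagrams, only $A_\infty$ has finitely many orbits.

{\it Step 6: a block $(x_i)_{i\in\Z}$ of type $A_\infty$ is slow.} Let
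$S=\{x_{-n},\dots,x_n\}$, $n\geq 1$. We have a homomorphism from $\n$ to the algebra
$\n(A_S)$ of strictly upper triangular matrices, which sends $e(\phi)$ to the matrix
with entries $\phi(x_i)$ just above the diagonal. For $\Phi\in E^{\otimes(2n+1)}$, the
corner entry of the image of $[\Phi]$ is
\[c(\Phi)=\sum_\pi\epsilon_\pi\,\Phi(x_{\pi(-n)},\dots,x_{\pi(n)}),\]
where $\pi$ runs over the permutations, $\epsilon_\pi\in\Z$ and
$\epsilon_{\mathrm{id}}=1$.

Fix finitely many equations of $Z$ over $\F$. For $j\ge i+2$ we have
$(x_i,x_j)\notin Z$, so one of them, say $G_{ij}$, does not vanish at $(x_i,x_j)$. The
function $G(y_{-n},\dots,y_n)=\prod_{j\ge i+2}G_{ij}(y_i,y_j)$ has degree $O(n^2)$. It
vanishes when two neighbouring vertices occupy non-consecutive places, that is, at all
permutations of $S$ except the identity and possibly the reversal. Let $a$ be a
coordinate with $a(x_{-n})\ne a(x_n)$. Then
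\[c(a(y_{-n})G\Phi)-a(x_n)\,c(G\Phi)=\nu\,\Phi(x_{-n},\dots,x_n),\]
where $\nu\ne0$ does not depend on $\Phi$. Since $\fj$ is defined over $\F$, the
function $\gamma$ can be computed over $\F$. So, when $\Phi$ is defined over $\F$ and
has degree $\le n$, the values $\Phi(x_{-n},\dots,x_n)$ span an $\F$-space of
dimension at most $2\gamma(Cn^2)$, for a constant $C$.

\subsection{Sufficiency}

Assume that each generic point lies in a block of one of the listed types. For a
component $Y$ of $X$, let $\fj^Y$ be the space spanned by the homogeneous $u\in\tn$
such that all values of $\lambda(u;\cdot)$ vanish on $Y$. It is defined over $\F$, and
$\fj=\bigcap_Y\fj^Y$. So it is enough to bound the function $\gamma_Y$, defined like
$\gamma$ but modulo $\fj^Y$. Let $x\in Y$ be generic and let $\Gamma$ be its block.

{\it The Poisson case.} Choose a smooth point of $Y$ where $\delta,\beta,b$ are
regular and $\delta,b$ do not vanish. In the completed local ring $R$, there are a
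unit $v$ with $\delta(v)=\beta v$ and coordinates with $\partial_t=v^{-1}\delta$. By
(\ref{gauge}), an element of $\tn$ lies in $\fj^Y$ if its image in
$\n(R,\partial_t^2)=\oplus_{l\geq 1} Rz^l$ is zero. We have
\[[\phi z,v^{1-l}\psi z^l]=
v^{-l}\bigl(l\psi\,\delta\phi-\phi\,\delta\psi+(l-1)\beta\phi\psi\bigr)z^{l+1}.\]
Let $E'$ be the algebra of functions on an affine open subset of $Y$ where $\delta$
and $\beta$ are regular. Both raise the degree in $E'$ by a bounded amount. So the
brackets counted by $\gamma_Y(n)$ are mapped into
$\oplus_{l\le n}v^{1-l}E'_{\le Cn}z^l$ for a constant $C$. The dimension of this space
is bounded by a polynomial in $n$.

{\it The Dynkin case.} Let $S$ be the set of vertices of $\Gamma$ at distance $\le n$
from $x$. For $u\in\tn_l$, $l\le n$, the value of $\lambda(u;\cdot)$ at $x$ can be
computed in $\n(A_S)$, through the map $e(\phi)\mapsto\sum_{y\in S}\phi(y)e_y$. As $x$
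is generic, an element $u$ which is defined over $\F$ and has image zero lies in
$\fj^Y$. Let $V_n$ be the $\F$-span of the monomials of degree $\le n$ in the
coordinates of the points of $S$. We obtain
\[\gamma_Y(n)\le\dim_\F V_n\cdot\sum_{l\le n}\dim\n_l(A_S).\]
Both factors are bounded by polynomials if $\Gamma$ is of finite or affine type, or if
it is slow of type $A_\infty$. The Theorem is proved. \qed

\section{Conclusion}\label{concl}

We end with the special cases announced in the introduction.

\begin{cor}\label{irr}
Let $X$ be irreducible. Then $\g(E,K)$ has finite growth iff either
$K=(\delta+\beta)(\delta+2\beta)\,b$, or the generic points fall into Dynkin blocks of
type $A_1$, $A_2$, $A_n^{(1)}$ $(n\ge1)$, or slow of type $A_\infty$. If $X$ is a
curve, every block of type $A_\infty$ is slow.
\end{cor}

\begin{proof}
By Step 5 above, the automorphism group of a Dynkin block is transitive on the
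vertices. The finite and affine diagrams with this property are $A_1$, $A_2$ and the
$A_n^{(1)}$.

Let $X$ be a curve and let $(x_i)$ be a block of type $A_\infty$. An automorphism of
$\C$ over $\F$ which fixes $x_i$ preserves the chain, and it fixes the chain pointwise
if it also fixes $x_{i+1}$. So the field $\F(x_i,x_{i+1})$ does not depend on $i$, and
it has degree $\le2$ over $\F(x_i)$. It is the function field of a smooth projective
curve, on which the coordinates of $x_i$ have a number of poles bounded independently
of $i$. The monomials of degree $\le n$ in the coordinates of $x_{-n},\dots,x_n$ thus
have their poles bounded by one divisor of degree $O(n^2)$. They span a space of
dimension $O(n^2)$.
\end{proof}

In dimension two, slowness is a real restriction. Let $T$ be the automorphism
$(z_1,z_2)\mapsto(z_1^2z_2,z_1z_2)$ of $(\C^*)^2$. The $2^n$ products
$\prod_{i\in A}T^i(z_1)$, $A\subset\{1,\dots,n\}$, are distinct characters. Hence
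$K=2-T-T^{-1}$ does not give finite growth.

\begin{cor}
Let $E=\C[z,z^{-1}]$ and $K(z^j)=\kappa(j)z^j$, where $\kappa:\Z\to\C$ is any non-zero
function. Then $\g(E,K)$ has finite growth iff $\kappa(j)$ is a constant multiple of
$1$, of $2-(-1)^j$, of $2-q^j-q^{-j}$ with $q\ne0,1$, or of $(j+\beta)(j+2\beta)$ with
$\beta\in\C$.
\end{cor}

\begin{proof}
The operator $K$ commutes with the action of $\C^*$, so it is non-degenerate. In the
Poisson case, Step 2 above allows us to take $\delta=z\,d/dz$. Then $b$ and $\beta$
are invariant, hence constant. In the Dynkin case, we have
$\kappa(j)=\sum_ya_{yx}b_y(y/x)^j$ for each generic $x$. So $b_x$ and the set of the
ratios $y/x$, for $y$ a neighbour of $x$, do not depend on $x$. This set is stable
under inversion, and Corollary \ref{irr} leaves the first three functions. The
converse follows from the same corollary.
\end{proof}

\end{document}
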